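\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Graded dimensions and heat kernels]{On recovering an integrable
module\\ from its graded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible integrable highest weight module of an affine
Lie algebra is determined, up to a diagram automorphism, by its graded
dimension in the homogeneous gradation. This holds for all types, twisted
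or not, and at all levels. For $\widehat{\mathfrak{sl}}_n$ it says that
two such modules have the same specialized character only if they are
equal or charge conjugate.

We deduce this from a uniqueness property of heat kernels: on an
irreducible, simply connected, compact symmetric space, the function
$t\mapsto H_t(p,q)$ determines the pair $(p,q)$ up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

In answer to a question of Serre, L\"ubeck \cite{L} has determined when an
irreducible character of a complex simple group can be recovered from its
principal specialization:

\begin{theorem}[L\"ubeck]
Let $G$ be simple and simply connected. Restriction to a principal
$A_1$-subgroup separates the irreducible representations of $G$ up to
diagram automorphisms, except precisely when $G$ has type $A_r$ with
$r\geq 5$, or type $D_{4^m}$ with $m\geq 2$.
\end{theorem}

Nadimpalli and Pattanayak \cite{NP} show that there are no exceptions if
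one restricts instead to a simple subgroup of rank at least two containing
a regular unipotent element. We are concerned with the corresponding
question for affine Lie algebras: does a specialization of the character
to one variable determine the highest weight?

Take first $\widehat{\mathfrak{sl}}_n$. An integrable irreducible highest
weight module $L(\Lambda)$ is given by its labels
$(\Lambda_0,\ldots,\Lambda_{n-1})$, which are non-negative integers. The
principal specialization of its character is an infinite product
\cite[Proposition 10.10]{K}, and it does not determine $\Lambda$. For
instance, the labels $(0,0,2,2)$ and $(0,1,0,3)$ give the same product,
because the subsets $\{0,1,2,5\}$ and $\{0,1,3,4\}$ of $\Z/8\Z$ have the
same differences; this pair of sets is due to Patterson \cite{P}.

The specialization which occurs in conformal field theory and in the theory
of vertex algebras is a different one. For any affine algebra $\fg$, with
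the nodes $0,\ldots,r$ numbered as in \cite{K}, give the Chevalley
generator $f_0$ degree one and $f_1,\ldots,f_r$ degree zero. This defines
the {\em homogeneous gradation} of $L(\Lambda)$, and we put
\[ D_\Lambda(q)=\sum_{j\geq 0}\dim L(\Lambda)_j\,q^j. \]
For untwisted $\fg$ this is, up to a power of $q$, the character of
$L(\Lambda)$ as a module for the Virasoro algebra. A diagram automorphism
fixing the node $0$ does not change $D_\Lambda$. These coincidences, charge
conjugation and triality among them, are the ones allowed for when the
characters of a Wess--Zumino--Witten model are counted (see for instance
\cite{MMS}). We prove that there are no others.

\begin{theorem}\label{thm:affine}
Let $\fg$ be an affine Kac--Moody algebra and let $\Lambda,\Lambda'$ be
dominant integral weights. If $D_\Lambda$ and $D_{\Lambda'}$ are
proportional, then an automorphism of the Dynkin diagram fixing the node
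$0$ carries the labels of $\Lambda$ to those of $\Lambda'$.
\end{theorem}

In general there is no product formula for $D_\Lambda$. However, it is
known from the work of Fegan \cite{Fe} and Frenkel \cite{Fr} that Poisson
summation turns the numerator of the character formula into the heat kernel
of a compact group. This leads to a geometric statement, which turns out to
hold for symmetric spaces as well:

\begin{theorem}\label{thm:heat}
Let $X$ be an irreducible, simply connected, compact Riemannian symmetric
space, with heat kernel $H_t$. Suppose that
\[ H_t(p,q)=H_t(p',q')\quad\text{for all } t>0. \]
Then there is an isometry of $X$ taking $p$ to $p'$ and $q$ to $q'$.
\end{theorem}

In rank one both theorems are easy: the heat kernel determines the
distance, and the distance determines the pair. We know of no earlier
proof of either theorem in general. Wyman and Xi \cite{WX} have asked
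whether $H_t(p,p)$ determines a point of a manifold up to isometry, and
have shown that it does for generic metrics. Theorem \ref{thm:heat} answers
the two point form of this question for the spaces above. It is a global
result. On the noncompact dual of a compact group, Gangolli's formula
\cite{G} shows that $H_t(p,q)$ depends on the pair through two real numbers
only, so that the analogous statement fails as soon as the rank is at least
three.

Let us describe the proof for $X=SU(n)$. The heat kernel at $g$ determines,
for each eigenvalue $c$ of the Casimir operator, the sum of
$\chi(1)\chi(g)$ over the irreducible characters $\chi$ with eigenvalue
$c$. Suppose that two classes, which are neither equal nor inverse to each
other, give the same sums. Consider the least eigenvalue at which the real
part of a character separates them. Two separating characters, not dual to
each other, must cancel there. We show that one of them is an exterior
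power, and that the highest weight of the other is a sum of two fundamental
weights. Equality of their eigenvalues is a diophantine equation. We do not
solve it. Instead we show that it leaves a gap above the least eigenvalue,
in which very few characters separate the two classes. These characters
must cancel as well, and the resulting divisibility conditions are
incompatible.

The paper is arranged as follows. Section \ref{sec:main} recalls the facts
about spherical functions and states the main theorem, from which Theorem
\ref{thm:heat} is immediate. Theorem \ref{thm:affine} is deduced in Section
\ref{sec:affine}. Section \ref{sec:leading} studies the first terms of the
expansion. In Section \ref{sec:key} the main theorem is reduced to two
propositions, on type $A$ and on types $B$ and $D$. The first of them is
proved in Sections \ref{sec:arith} and \ref{sec:A}, and the second in
Section \ref{sec:BD}, apart from one Grassmannian which is left to Section
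\ref{sec:grass}.

\section{Compact symmetric spaces}\label{sec:main}

\subsection{Notation}
Write $X=U/K$, with $U$ compact and simply connected, and let $o$ be the
base point. Let $\Phi$ be the set of doubles of the restricted roots. It is
an irreducible root system, possibly not reduced, of rank $r$. For
$\alpha\in\Phi$, let $2k_\alpha$ be the multiplicity of the restricted root
$\alpha/2$, a positive integer. Fix a positive system $\Phi^+$ and put
\[ \rho=\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha. \]
Denote by $W$ the Weyl group, by $P$ the weight lattice, and by $P^+$ the
monoid of dominant weights. It is freely generated by the fundamental
weights $\omega_1,\ldots,\omega_r$, which we number as in \cite{B}. We write
$\mu\leq\lambda$ if $\lambda-\mu$ is a sum of positive roots. The sum of
$e^\nu$ over the orbit $W\lambda$ is denoted by $m_\lambda\in\C[P]^W$.

Let $\Gamma$ be the group of automorphisms of $\Phi$ preserving $\Phi^+$.
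It is trivial unless $\Phi$ has type $A_r$ ($r\geq 2$), $D_r$ or $E_6$, and
it has order at most two unless $\Phi$ has type $D_4$.

Put $c(\lambda)=(\lambda,\lambda+2\rho)$. This is positive on non-zero
dominant weights, and for $\lambda,\mu\in P^+$ we have
\begin{equation}\label{eqn:mono}
c(\lambda+\mu)\geq c(\lambda)+c(\mu),\qquad
\mu<\lambda\ \Longrightarrow\ c(\mu)<c(\lambda).
\end{equation}
We are free to rescale the metric. In types $A$, $B$, $D$, $E$ we arrange
that the long roots have square length $2$, and we write $k$ for the value
of $k_\alpha$ on them.

\subsection{Spherical functions}
We use the following standard facts; see \cite[Chapter VII]{H1},
\cite[Chapters II and V]{H2}, \cite{V} and \cite{HO}.

\begin{enumerate}
\item A maximal flat $T$ through $o$ is a compact torus with character
group $P$. Each $K$-orbit in $X$ meets $T$ in exactly one $W$-orbit.

\item $L^2(X)$ is a sum of inequivalent irreducible representations
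$V_\lambda$ of $U$, indexed by $\lambda\in P^+$. The positive Laplacian
acts on $V_\lambda$ by $c(\lambda)$.

\item The zonal spherical function of $V_\lambda$ restricts on $T$ to a
positive multiple of an element
$\phi_\lambda\in m_\lambda+\sum_{\mu<\lambda}\C m_\mu$. It satisfies
$L\phi_\lambda=c(\lambda)\phi_\lambda$, where
\begin{equation}\label{eqn:L}
L=\Delta+\sum_{\alpha\in\Phi^+}k_\alpha\,
\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha,
\end{equation}
with $\Delta e^\nu=(\nu,\nu)e^\nu$ and
$\partial_\alpha e^\nu=(\alpha,\nu)e^\nu$.
\end{enumerate}

By (\ref{eqn:mono}), the two conditions in (3) characterize
$\phi_\lambda$. Hence $\sigma\phi_\lambda=\phi_{\sigma\lambda}$ for
$\sigma\in\Gamma$. With respect to the invariant measure of mass one, the
heat kernel $H_t(x)=H_t(o,x)$ is given for $x\in T$ by
\begin{equation}\label{eqn:heat}
H_t(x)=\sum_c e^{-tc}S_c(x),\qquad
S_c=\sum_{c(\lambda)=c}w_\lambda\phi_\lambda,
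\end{equation}
where $w_\lambda=\dim V_\lambda/\phi_\lambda(o)$ is positive.

\begin{example}\label{ex:group}
Let $X$ be a compact, simply connected, simple Lie group $G$. Then $T$ is a
maximal torus, $\Phi$ is the root system of $G$, and $k_\alpha=1$. The
function $\phi_\lambda$ is the irreducible character $\chi_\lambda$, and
$w_\lambda=\chi_\lambda(1)$.
\end{example}

\begin{lemma}\label{lem:isom}
Each element of $\Gamma$ is induced on $T$ by an isometry of $X$ fixing
$o$. In particular, the functions $S_c$ are $\Gamma$-invariant.
\end{lemma}

\begin{proof}
In types $A$ and $E_6$ the non-trivial element of $\Gamma$ lies in $-W$,
and $-1$ is induced by the geodesic symmetry. The spaces of type $D_r$,
$r\geq4$, are $Spin(2r)$ and $SO(2r)/(SO(r)\times SO(r))$, by
\cite[Chapter X, Table VI]{H1}. In both cases the pinned automorphisms of
$Spin(2r)$ give the required isometries. For the second space, note that
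they commute with the Chevalley involution which defines it.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $x,y\in T$, and suppose that $S_c(x)=S_c(y)$ for every $c$. Then $x$
and $y$ are conjugate under $W\rtimes\Gamma$.
\end{theorem}

Theorem \ref{thm:heat} follows. Indeed, after applying elements of $U$ we
may assume that $p=p'=o$ and $q,q'\in T$. The coefficients of the Dirichlet
series (\ref{eqn:heat}) are determined by its sum, so Theorem
\ref{thm:main} and Lemma \ref{lem:isom} provide the isometry.

\begin{remark}
The proof uses the freeness of $P^+$ and the classification of irreducible
root systems. We make no claim for spaces which are reducible or not simply
connected.
\end{remark}

\section{Graded dimensions of integrable modules}\label{sec:affine}

In this section we derive Theorem \ref{thm:affine} from Theorem
\ref{thm:main}. We use the description of the Weyl group of $\fg$ in
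\cite[\S\S6.5, 6.6]{K}.

Let $E$ be the real span of the simple roots $\alpha_1,\ldots,\alpha_r$,
with the normalized invariant form. Write the primitive imaginary root as
$a_0\alpha_0+\theta$ with $\theta\in E$. The Weyl group of $\fg$ is
$W\ltimes M$, where $W$ is generated by the reflections in
$\alpha_1,\ldots,\alpha_r$, and $M\subset E$ is a lattice. It acts on $E$ as
the group generated by the reflections in the walls of the alcove
\[ {\mathcal A}=\{v\in E\mid (v,\alpha_i)>0 \text{ for } 1\leq i\leq r,
\ (v,\theta)<1\}. \]
Thus it is the affine Weyl group of a reduced irreducible root system
$\Phi\subset E$, with Weyl group $W$ and coroot lattice $M$
\cite[Chapter VI, \S2.5]{B}. Let $G$ be the compact simply connected group
with root system $\Phi$. We use the notation of Example \ref{ex:group},
with $T=E/M$ and $e^\nu(v)=\exp(2\pi i(\nu,v))$. Put
$\Pi(v)=\prod_{\alpha\in\Phi^+}(\alpha,v)$.

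Let $\hat\rho$ be a weight of $\fg$ with all labels equal to $1$. Let $\ell$
be the level of $\Lambda+\hat\rho$, and write the projection of
$\Lambda+\hat\rho$ to $E$ as $\ell x$. Then $x\in{\mathcal A}$, and the pair
$(\ell,x)$ determines the labels of $\Lambda$. Define
\[ \Theta_\Lambda(q)=\sum_{\gamma\in M}\Pi(x+\gamma)\,
q^{a_0\ell(|x+\gamma|^2-|x|^2)/2}. \]
In the Weyl--Kac formula \cite[Theorem 10.4]{K}, sum first over $W$, divide
the numerator and the denominator by the finite Weyl denominator, and apply
Weyl's dimension formula. This gives an identity of power series
\begin{equation}\label{eqn:wk}
D_\Lambda(q)\,\Theta_0(q)=C\,\Theta_\Lambda(q),
\end{equation}
where $C$ is a non-zero constant depending on $\ell$.

The polynomial $\Pi$ is harmonic and homogeneous. Hence the Fourier
transform of $\Pi(v)e^{-\pi^2|v|^2/t}$ is a non-zero constant times
$t^{\dim G/2}\,\Pi(\nu)e^{-t|\nu|^2}$. The lattice dual to $M$ is $P$, and
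Weyl's character and dimension formulas give
\[ \sum_{\nu\in P}\Pi(\nu)e^{-t|\nu|^2}e^\nu(x)
=\Pi(\rho)\,e^{-t|\rho|^2}H_t(x)\sum_{w\in W}\det(w)e^{w\rho}(x). \]
The last sum is non-zero, as $x\in{\mathcal A}$. Poisson summation now
yields, for $\tau>0$ and $t=2\pi^2/(a_0\ell\tau)$,
\begin{equation}\label{eqn:poisson}
\Theta_\Lambda(e^{-\tau})=C_\Lambda\,\tau^{-\dim G/2}
\exp\Big(\frac{a_0\ell|x|^2}{2}\,\tau
-\frac{2\pi^2|\rho|^2}{a_0\ell}\,\frac1\tau\Big)H_t(x),
\end{equation}
where $C_\Lambda\neq0$ does not depend on $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $(\ell',x')$ correspond to $\Lambda'$. By (\ref{eqn:wk}), the series
$\Theta_\Lambda$ and $\Theta_{\Lambda'}$ are proportional. As $\tau\to0$,
the factor $H_t(x)$ in (\ref{eqn:poisson}) is $1+O(e^{-\varepsilon/\tau})$
for some $\varepsilon>0$. Take logarithms of absolute values. The
coefficient of $1/\tau$ gives $\ell=\ell'$, and that of $\tau$ gives
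$|x|=|x'|$. So $H_t(x)$ and $H_t(x')$ are proportional. They are equal,
since both tend to $1$ as $t\to\infty$.

By Theorem \ref{thm:main}, $x'$ is conjugate under $W\ltimes M$ to
$\sigma x$ for some $\sigma\in\Gamma$. Both points lie in ${\mathcal A}$,
so $x'=\sigma x$. If $\sigma=1$, the labels agree. Otherwise $W$ is simply
laced of rank at least two. Then $\fg$ is untwisted, and $\sigma$ extends
to an automorphism of its diagram fixing the node $0$.
\end{proof}

\begin{corollary}
Let $\fg$ be untwisted. Two irreducible integrable highest weight modules
are isomorphic as modules for the Sugawara Virasoro algebra if and only if
their labels are conjugate under a diagram automorphism fixing the node
$0$.
\end{corollary}

\begin{proof}
The operator $L_0$ defines the homogeneous gradation up to a shift, and
these diagram automorphisms fix the Sugawara operators.
\end{proof}

\section{Leading terms}\label{sec:leading}

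For the rest of the paper, we suppose that $x,y\in T$ satisfy the
hypothesis of Theorem \ref{thm:main} and are not conjugate under
$W\rtimes\Gamma$. We will obtain a contradiction.

\subsection{Leading weights}
For $f\in\C[P]^W$, let $f^\natural$ be the average of $f$ over $\Gamma$, and
put
\[ \delta f=f^\natural(x)-f^\natural(y). \]
The linear form $\delta$ is non-zero, because the invariants of a finite
group separate its orbits. The $\Gamma$-invariant elements of its kernel
form a subalgebra. By Lemma \ref{lem:isom},
\begin{equation}\label{eqn:hyp}
\sum_{c(\lambda)=c}w_\lambda\,\delta\phi_\lambda=0\quad\text{for every } c.
\end{equation}
Since $w_\lambda>0$ and $\delta\phi_{\sigma\lambda}=\delta\phi_\lambda$, we
obtain:

\begin{lemma}\label{lem:single}
For no value of $c$ do the weights $\lambda$ with $c(\lambda)=c$ and
$\delta\phi_\lambda\neq0$ form a single $\Gamma$-orbit.
\end{lemma}

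Put $z_i=m_{\omega_i}$, and $z^\lambda=\prod z_i^{n_i}$ for
$\lambda=\sum n_i\omega_i\in P^+$. These monomials form a basis of
$\C[P]^W$, and
\begin{equation}\label{eqn:tri}
\phi_\lambda=z^\lambda+\sum_{\mu<\lambda}N_{\lambda\mu}z^\mu
\end{equation}
for certain numbers $N_{\lambda\mu}$.

\begin{definition}
Let $c_0$ be the least value of $c(\lambda)$ for which
$\delta z^\lambda\neq0$. A weight $\lambda\in P^+$ is {\em leading} if
$c(\lambda)=c_0$ and $\delta z^\lambda\neq0$.
\end{definition}

By (\ref{eqn:mono}) and (\ref{eqn:tri}), we have
$\delta\phi_\lambda=\delta z^\lambda$ when $c(\lambda)=c_0$. Hence:

\begin{corollary}\label{cor:two}
There are at least two $\Gamma$-orbits of leading weights.
\end{corollary}

\subsection{Monomials near the leading term}
Suppose that $\Phi$ is not of type $D_4$, and let $\sigma$ generate
$\Gamma$. Put
\[ u_i=(z_i+z_{\sigma i})/2,\qquad v_i=(z_i-z_{\sigma i})/2,\qquad
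c_1=\min_i c(\omega_i). \]
The elements $u_i$ and $v_iv_j$ are $\Gamma$-invariant, and $v_i=0$ if
$\sigma i=i$.

\begin{lemma}\label{lem:window}
(a) If $c(\omega_i+\omega_j)<c_0$ or $c(\omega_i+\omega_{\sigma j})<c_0$,
then $\delta(v_iv_j)=0$.

(b) Let $\nu\in P^+$ satisfy $c(\nu)<c_0+c_1$. If $\nu=\omega_i+\omega_j$,
then $\delta z^\nu=\delta(v_iv_j)$. If $\nu$ is a sum of three or more
fundamental weights, then $\delta z^\nu=0$.

(c) A leading weight is either fundamental, or equal to
$\omega_i+\omega_j$ with $\delta(v_iv_j)\neq0$ and
$(\omega_i,\omega_j)\leq(\omega_i,\omega_{\sigma j})$.
\end{lemma}

\begin{proof}
We have $z_i^\natural=u_i$, $(z_iz_j)^\natural=u_iu_j+v_iv_j$ and
$v_{\sigma j}=-v_j$. This gives (a).

In (b), write $\nu=\omega_{i_1}+\cdots+\omega_{i_l}$. By (\ref{eqn:mono}),
$c$ is less than $c_0$ on every proper subsum. So $\delta$ kills each
$u_{i_p}$, which settles the case $l=2$. If $l\geq3$, then $\delta$ also
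kills each $v_{i_p}v_{i_q}$ with $p\neq q$, by (a). Since
$(z^\nu)^\natural$ is a polynomial in these elements, $\delta z^\nu=0$.

Part (c) follows from (a) and (b).
\end{proof}

\subsection{A second coefficient}
We need to know that one particular coefficient in (\ref{eqn:tri}) does not
vanish.

\begin{lemma}\label{lem:coeff}
Let $\Phi$ be of type $A$, $B$ or $D$. Let $I$ be a set of long simple roots
forming a diagram of type $A_{j-1}$, $j\geq2$, and let $\beta$ be their sum.
Suppose that $\mu\in P^+$ is orthogonal to $I$ and that $\lambda=\mu+\beta$
is dominant. Then
\[ c(\lambda)-c(\mu)=2+2k(j-1),\qquad
N_{\lambda\mu}=-\frac{j}{1+k(j-1)}. \]
\end{lemma}

\begin{proof}
The first formula holds because $(\rho,\alpha)=k$ for $\alpha\in I$. A
weight strictly between $\mu$ and $\lambda$ is obtained by adding to $\mu$
the roots in a non-empty proper subset of $I$, and it is not dominant. So
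$N_{\lambda\mu}$ is the coefficient of $e^\mu$ in $\phi_\lambda-z^\lambda$.

Write $\phi_\lambda=\sum p_\nu e^\nu$. The equation
$L\phi_\lambda=c(\lambda)\phi_\lambda$ gives Freudenthal's recursion
\[ (c(\lambda)-c(\mu))\,p_\mu=2\sum_{\alpha\in\Phi^+}\sum_{i\geq1}
k_\alpha\,(\mu+i\alpha,\alpha)\,p_{\mu+i\alpha}. \]
A non-zero term has $i\alpha\leq\beta$. So $i=1$, and $\alpha$ is one of the
$j(j-1)/2$ positive roots spanned by $I$. For these, $\mu+\alpha$ is
conjugate to $\lambda$ under the Weyl group $W_I$ of $I$, and
$p_{\mu+\alpha}=1$. Hence $p_\mu=kj(j-1)/(1+k(j-1))$.

The elements of $W\omega_i$ which are congruent to $\omega_i$ modulo the
span of $I$ form the orbit $W_I\omega_i$. The restriction of $\lambda$ to
$I$ is the highest root. So the coefficient of $e^\mu$ in $z^\lambda$ is the
multiplicity of the zero weight in $\C^j\otimes(\C^j)^*$, which is $j$.
Subtracting gives the second formula.
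\end{proof}

\section{Key propositions and the proof of the main theorem}\label{sec:key}

Corollary \ref{cor:two} requires two of the weights allowed by Lemma
\ref{lem:window}(c) to have the same eigenvalue. This does happen. For
example, the spin representation of $Spin(49)$ has the same Casimir
eigenvalue as $\Lambda^7\C^{49}$. The following propositions deal with the
types in which such coincidences have to be considered.

\begin{proposition}\label{prop:A}
Theorem \ref{thm:main} holds if $\Phi$ has type $A_r$ with $r\geq2$.
\end{proposition}

\begin{proposition}\label{prop:BD}
Theorem \ref{thm:main} holds if $\Phi$ has type $B_r$ with $r\geq3$, or
type $D_r$ with $r\geq5$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Granting the propositions, it suffices to show that in the remaining types
$c$ takes distinct values on the possible orbits of leading weights.

In rank one there is only one fundamental weight. In types $C_r$ and $BC_r$
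with $r\geq2$, we have $\omega_j=\epsilon_1+\cdots+\epsilon_j$ in the usual
coordinates. Here $c(\omega_j)$ increases strictly with $j$, since
$(\rho,\epsilon_j)>0$. In type $G_2$ we have $\omega_1<\omega_2$, and in
type $F_4$ we have $\omega_4<\omega_1<\omega_3<\omega_2$, so that
(\ref{eqn:mono}) applies.

In the simply laced types,
$c(\lambda)=|\lambda|^2+k\,{\rm ht}(\lambda)$, where ${\rm ht}(\lambda)$
denotes $\sum_{\alpha\in\Phi^+}(\lambda,\alpha)$. For $E_6$, $E_7$, $E_8$
the candidates are given by Lemma \ref{lem:window}(c).

In type $D_4$, the group $\Gamma$ fixes $z_2$ and permutes $z_1,z_3,z_4$.
So a leading weight other than $\omega_2$ has the form
$\lambda=n_1\omega_1+n_3\omega_3+n_4\omega_4$. With $d=n_1+n_3+n_4$ we have
\[ c(\lambda)=\tfrac12(d^2+n_1^2+n_3^2+n_4^2)+6kd. \]
Now $(z^\lambda)^\natural$ is a polynomial in the elementary symmetric
functions of $z_1,z_3,z_4$ of degree at most $d$. If some $n_i\geq2$, these
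all correspond to smaller values of $c$, and $\delta z^\lambda=0$. Hence
every $n_i\leq1$.

The plates of \cite{B} now give the following values on representatives of
the candidate orbits.

\smallskip
\noindent $D_4$: for $\omega_1,\ \omega_2,\ \omega_1+\omega_3,\
\omega_1+\omega_3+\omega_4$,
\[ |\lambda|^2=1,2,3,6;\qquad {\rm ht}=6,10,12,18. \]
$E_6$: for $\omega_1,\ \omega_2,\ \omega_3,\ \omega_1+\omega_6,\ \omega_4,\
\omega_1+\omega_5,\ \omega_3+\omega_5$,
\[ |\lambda|^2=\tfrac43,2,\tfrac{10}3,4,6,\tfrac{22}3,12;\qquad
{\rm ht}=16,22,30,32,42,46,60. \]
$E_7$: for $\omega_7,\omega_1,\omega_2,\omega_6,\omega_3,\omega_5,\omega_4$,
\[ |\lambda|^2=\tfrac32,2,\tfrac72,4,6,\tfrac{15}2,12;\qquad
{\rm ht}=27,34,49,52,66,75,96. \]
$E_8$: for
$\omega_8,\omega_1,\omega_7,\omega_2,\omega_6,\omega_3,\omega_5,\omega_4$,
\begin{gather*}
|\lambda|^2=2,4,6,8,12,14,20,30;\\
{\rm ht}=58,92,114,136,168,182,220,270.
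\end{gather*}
In each case both sequences increase strictly, and hence so does $c$. This
contradicts Corollary \ref{cor:two}. It remains to prove the two
propositions.

\section{An arithmetic lemma}\label{sec:arith}

Let $n$ and $2k$ be positive integers, and put
\[ \kappa=kn+1,\qquad f(i)=i(n-i). \]

\begin{lemma}\label{lem:arith}
Let $a,b,m$ be integers with $1\leq a\leq b<n/2$ and $1\leq m\leq n/2$, such
that
\begin{equation}\label{eqn:dioph}
\kappa\,\big(f(m)-f(a)-f(b)\big)=2ab.
\end{equation}
Put $d=n-2b$. Then:

(i) $n>6a$, $d>4a$ and $m>2a$.

(ii) $2ad/n$ is not an integer.

(iii) If $2ad\in\kappa\Z$, then $k=1/2$, $a\geq2$ and
$n(a+1)\notin\kappa\Z$.
\end{lemma}

\begin{proof}
(i) We have $2f(a)\leq f(a)+f(b)<f(m)\leq n^2/4$. Since
$f(n/6)=5n^2/36>n^2/8$, it follows that $n>6a$. From $f(b)=(n^2-d^2)/4$ we
get $d^2>4f(a)>20a^2$. Finally $f(m)>2f(a)>f(2a)$, and $f$ is increasing on
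$[0,n/2]$.

(ii) As $2ad/n=2a-4ab/n$, we must show that $n$ does not divide $4ab$. By
(\ref{eqn:dioph}), $4ab$ is divisible by the integer $2\kappa=2kn+2$, whose
greatest common divisor with $n$ is at most $2$. If $n$ also divided $4ab$,
we would have $4ab\geq n\kappa>n^2/2$. But $4ab<n^2/3$ by (i).

(iii) The hypothesis and (\ref{eqn:dioph}) give
$2an=2ad+4ab\in\kappa\Z$. Multiplying by $2k$ gives
$4a(\kappa-1)\in\kappa\Z$, and so $4a\in\kappa\Z$. Since
$\kappa>6ak\geq3a$, this forces $\kappa=4a$ and $k=1/2$. Thus $n=8a-2$, and
$a\geq2$ because $n>6a$. Modulo $4a$ we have $n(a+1)\equiv-2(a+1)$, and
$0<2(a+1)<4a$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}\label{sec:A}

Let $n=r+1$, so that $\sigma\omega_i=\omega_{n-i}$. We keep the notation
$\kappa$ and $f$. For $i\leq j$ we have $(\omega_i,\omega_j)=i(n-j)/n$.
Therefore $n\,c(\omega_l)=\kappa f(l)$ for all $l$, and for
$i\leq j<n/2$,
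\begin{equation}\label{eqn:cA}
\begin{split}
n\,c(\omega_i+\omega_{n-j})&=\kappa\big(f(i)+f(j)\big)+2ij,\\
n\,c(\omega_i+\omega_j)&=\kappa\big(f(i)+f(j)\big)+2i(n-j).
\end{split}
\end{equation}
The first expression is smaller than the second, and it increases strictly
with $i$ and with $j$.

\subsection{The leading weights}
Distinct orbits of fundamental weights have distinct eigenvalues. By
Corollary \ref{cor:two} some leading weight is not fundamental, and by Lemma
\ref{lem:window}(c) some $\delta(v_iv_j)$ is non-zero. For $1\leq i<n/2$,
put
\[ p_i=v_i(x)-v_i(y),\qquad q_i=v_i(x)+v_i(y). \]
Then $2\,\delta(v_iv_j)=p_iq_j+p_jq_i$. Let $a$ be the least index with
$p_a\neq0$, and $b$ the least index with $q_b\neq0$. Replacing $y$ by
$\sigma y$ interchanges $p$ and $q$ without changing $\delta$, so we may
assume that $a\leq b$. For $i\leq j<n/2$ we then have
\begin{equation}\label{eqn:ab}
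\delta(v_av_b)\neq0,\qquad
\delta(v_iv_j)=0\ \text{ unless } i\geq a\text{ and } j\geq b.
\end{equation}
Put
\[ \mu=\omega_a+\omega_{n-b},\qquad \mu'=\omega_a+\omega_b. \]
By Lemma \ref{lem:window}(a), $c(\mu)\geq c_0$. It follows from Lemma
\ref{lem:window}(c), (\ref{eqn:cA}) and (\ref{eqn:ab}) that $\Gamma\mu$ is
the only orbit of leading weights which are not fundamental. Hence some
$\omega_m$ with $m\leq n/2$ is leading. The equality $c(\omega_m)=c(\mu)$ is
equation (\ref{eqn:dioph}), so Lemma \ref{lem:arith} applies. In its
notation,
\[ c(\mu')=c_0+2ad/n<c_0+2a. \]

\subsection{The gap}
{\em Claim.} If $c(\nu)\leq c_0+2a$ and $\delta z^\nu\neq0$, then either
$\nu=\omega_l$ with $m\leq l\leq n-m$, or $\nu\in\Gamma\mu\cup\Gamma\mu'$.
Moreover $\delta z^{\mu'}=-\delta z^\mu\neq0$.

Indeed, $c_1=c(\omega_1)>k(n-1)\geq3a$, so Lemma \ref{lem:window}(b)
applies to $\nu$. If $(i,j)\neq(a,b)$ is a pair allowed by (\ref{eqn:ab}),
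then
\[ f(i)+f(j)-f(a)-f(b)\geq d-1\geq4a. \]
Since $\kappa/n>1/2$, both weights in (\ref{eqn:cA}) then have eigenvalue
greater than $c_0+2a$. This proves the claim.

To pass from monomials to the $\phi_\lambda$, write dominant weights as
non-increasing sequences of $n$ integers, and call a maximal run of equal
entries a block. If $\lambda>\nu$ are dominant, there is a root
$\epsilon_i-\epsilon_j$, $i<j$, such that $\nu+\epsilon_i-\epsilon_j$ is
dominant and $\leq\lambda$; see \cite{Br}. The interval $[i,j]$ is then a
union of blocks of $\nu$, and
\begin{equation}\label{eqn:cover}
c(\nu+\epsilon_i-\epsilon_j)-c(\nu)=2(\nu_i-\nu_j)+2+2k(j-i)\geq j-i+2.
\end{equation}
In particular, $c(\lambda)-c(\nu)$ is an integer whenever $\lambda\geq\nu$.

For $m\leq l\leq n-m$, both blocks of $\omega_l$ have size at least
$m>2a$. So no dominant weight $\lambda>\omega_l$ has
$c(\lambda)\leq c_0+2a$. Combining this with the claim and
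(\ref{eqn:tri}), and putting $N_{\lambda\lambda}=1$, we find that for every
non-fundamental $\lambda$ with $c(\lambda)\leq c_0+2a$,
\begin{equation}\label{eqn:gap}
\delta\phi_\lambda=\sum_{\nu\in\Gamma\mu\cup\Gamma\mu',\ \nu\leq\lambda}
N_{\lambda\nu}\,\delta z^\nu.
\end{equation}

\subsection{The next two eigenvalues}
Consider first the eigenvalue $c(\mu')$. By Lemma \ref{lem:arith}(ii) it
does not lie in $c_0+\Z$, so no term from $\Gamma\mu$ occurs in
(\ref{eqn:gap}). The non-fundamental weights with this eigenvalue and with
$\delta\phi_\lambda\neq0$ therefore form the single orbit $\Gamma\mu'$. By
Lemma \ref{lem:single}, some $\omega_l$ has eigenvalue $c(\mu')$, that is,
\[ \kappa\big(f(l)-f(m)\big)=2ad. \]
Lemma \ref{lem:arith}(iii) now shows that $k=1/2$, that $a\geq2$, and that
no fundamental weight has eigenvalue $c_0+a+1$.

Let $\lambda$ satisfy $c(\lambda)=c_0+a+1$ and $\delta\phi_\lambda\neq0$.
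This time no term from $\Gamma\mu'$ occurs in (\ref{eqn:gap}), again by
Lemma \ref{lem:arith}(ii). After applying $\sigma$ if necessary, we have
$\lambda>\mu$. The blocks of $\mu$ have sizes $a$, $n-a-b$ and $b$, where
$n-a-b>b\geq a$. By (\ref{eqn:cover}) and (\ref{eqn:mono}),
$\lambda=\mu+\epsilon_i-\epsilon_j$ for a block $[i,j]$ of size $a$. So
$\lambda$ is
\[ \lambda_0=\mu+\epsilon_1-\epsilon_a, \]
or, when $a=b$, possibly $\sigma\lambda_0$.

If $a<b$, then $\sigma\mu$ is not congruent to $\mu$ modulo the root
lattice, because $0<2(b-a)<n$. If $a=b$, then $\sigma\mu=\mu$. In both
cases (\ref{eqn:gap}) and Lemma \ref{lem:coeff} give
\[ \delta\phi_{\lambda_0}=N_{\lambda_0\mu}\,\delta z^\mu\neq0. \]
Thus the weights of eigenvalue $c_0+a+1$ with $\delta\phi_\lambda\neq0$ form
the single orbit $\Gamma\lambda_0$. This contradicts Lemma
\ref{lem:single}, and Proposition \ref{prop:A} is proved.

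\section{The orthogonal types}\label{sec:BD}

We turn to Proposition \ref{prop:BD}. The long roots are
$\pm\epsilon_i\pm\epsilon_j$. Let $k'$ be the value of $k_\alpha$ on the
short roots in type $B$, and put $k'=0$ in type $D$. Put
\[ \eta_j=\epsilon_1+\cdots+\epsilon_j,\qquad
g_i=1+2(\rho,\epsilon_i)=1+2k(r-i)+k'. \]
The $g_i$ are positive and strictly decreasing. The spin weight is
$\omega_r=\eta_r/2$, and
\[ c(\eta_j)=g_1+\cdots+g_j,\qquad
c(\omega_r)=\tfrac12(g_1+\cdots+g_r)-\tfrac r4. \]
By Lemma \ref{lem:window}(c), a leading weight either lies in
$\Gamma\omega_r$ or is one of $\eta_1,\ldots,\eta_{r-1}$; recall that
$\eta_{r-1}=\omega_{r-1}+\omega_r$ in type $D$. By Corollary \ref{cor:two},
the leading weights are the elements of $\Gamma\omega_r$ together with
exactly one $\eta_j$. The equality $c(\eta_j)=c(\omega_r)$ forces $j<r/2$.

\subsection{The case $j\geq2$}
Here $c_1=g_1$. Put $h=2+2k(j-1)$. We have
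\[ g_{j+1}-h=2k(r-2j)+k'-1\geq0. \]
Equality would require $2k=1$, $k'=0$ and $r=2j+1$. But then $c(\eta_j)$
would be an integer, while $c(\omega_r)=r^2/4$ would not. Hence
\begin{equation}\label{eqn:h}
h<g_{j+1}<c_1.
\end{equation}
In type $D$, a sum of two spin weights has eigenvalue at least
$c(\eta_{r-1})\geq c_0+g_{j+1}$. So Lemma \ref{lem:window}(b) and
(\ref{eqn:h}) show that, in both types, the leading weights are the only
$\nu$ with $c(\nu)\leq c_0+h$ and $\delta z^\nu\neq0$.

Let $\lambda$ satisfy $c(\lambda)=c_0+h$ and $\delta\phi_\lambda\neq0$. By
(\ref{eqn:tri}), $\lambda$ is greater than a leading weight. Suppose that it
is greater than a spin weight. Then its coordinates lie in $\frac12+\Z$, so
it is the sum of a spin weight and a non-zero dominant weight. This gives
$c(\lambda)\geq c_0+c_1$, contrary to (\ref{eqn:h}).

Hence $\lambda>\eta_j$. The absolute values of the coordinates of $\lambda$
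are then the rows of a Young diagram with at least $j$ boxes, and
$c(\lambda)$ is the sum of the positive numbers $g_i+2(l-1)$ over its boxes
$(i,l)$. If the diagram contained the column $\eta_j$, it would also contain
one of the boxes $(j+1,1)$, $(1,2)$. Then $c(\lambda)\geq c_0+g_{j+1}$,
again contrary to (\ref{eqn:h}). So it contains a diagram $\nu\neq\eta_j$
with exactly $j$ boxes. Every such $\nu$ satisfies
\[ \nu\geq\lambda_0:=\eta_j+\epsilon_1-\epsilon_j. \]
Now $c(\lambda)\geq c(\nu)\geq c(\lambda_0)=c_0+h$, and equality forces
$\lambda=\lambda_0$. On the other hand, Lemma \ref{lem:coeff} gives
\[ \delta\phi_{\lambda_0}=N_{\lambda_0\eta_j}\,\delta z^{\eta_j}\neq0. \]
This contradicts Lemma \ref{lem:single}.

\subsection{The case $j=1$}
The equation $g_1=c(\omega_r)$ can be written as
\[ (4-r)\big(1+2k(r-1)\big)=2(r-2)k'. \]
As type $D_4$ is excluded, we must have $r=3$ and $2k'=4k+1$. The spaces of
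type $B_3$ are $Spin(7)$, with $k=k'=1$, and
$SO(3+N)/(SO(3)\times SO(N))$ for $N>3$, with $2k=1$ and $2k'=N-3$
\cite[Chapter X, Table VI]{H1}. The only solution is $N=6$.

\section{The Grassmannian of oriented $3$-planes in $\R^9$}
\label{sec:grass}

It remains to treat type $B_3$ with $k=1/2$ and $k'=3/2$, when $\omega_1$
and $\omega_3$ are leading. The non-zero dominant weights with
$c(\lambda)\leq11$ are
\[
\begin{array}{c|cccccc}
\lambda&\omega_1&\omega_3&\omega_2&\omega_1+\omega_3&2\omega_3&2\omega_1\\
\hline
c(\lambda)&9/2&9/2&8&10&21/2&11
\end{array}
\]
The last four eigenvalues are simple. By (\ref{eqn:hyp}), $\delta$ kills
every eigenfunction of $L$ in $\C[P]^W$ with one of these four eigenvalues.

Put $s_i=(e^{\epsilon_i}+2+e^{-\epsilon_i})/4$. In these variables
(\ref{eqn:L}) becomes
\[ L=\sum_{i=1}^3\Big(s_i(s_i-1)\frac{\partial^2}{\partial s_i^2}
+\Big(\frac{5s_i-1}{2}+\sum_{l\neq i}\frac{s_i(s_i-1)}{s_i-s_l}\Big)
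\frac{\partial}{\partial s_i}\Big). \]
Define $\psi=z_3/8$, so that $\psi^2=s_1s_2s_3$, and
\[ \xi=s_1+s_2+s_3-1,\qquad
\zeta=s_1s_2+s_1s_3+s_2s_3-\tfrac47\xi-\tfrac14. \]
Differentiation gives $L\xi=\frac92\xi$, $L\psi=\frac92\psi$,
$L\zeta=8\zeta$, and
\begin{align*}
L(\xi\psi)&=10\,\xi\psi-2\psi,\\
L(\psi^2)&=\tfrac{21}2\psi^2-\tfrac12\zeta-\tfrac27\xi-\tfrac18,\\
L(\xi^2)&=11\,\xi^2-4\zeta-\tfrac27\xi-1.
\end{align*}
Hence the functions
\[ \zeta,\quad \xi\psi-\tfrac4{11}\psi,\quad
\psi^2-\tfrac15\zeta-\tfrac1{21}\xi-\tfrac1{84},\quad
\xi^2-\tfrac43\zeta-\tfrac4{91}\xi-\tfrac1{11} \]
have eigenvalues $8$, $10$, $21/2$ and $11$, and $\delta$ kills them.

Put $A=\delta\xi$ and $B=\delta\psi$. Both are non-zero, since $\omega_1$
and $\omega_3$ are leading. Let $\xi_0$ and $\psi_0$ be the means of the
values of $\xi$ and $\psi$ at $x$ and $y$. The last three functions give
\[ \xi_0B+\psi_0A=\tfrac4{11}B,\qquad 2\psi_0B=\tfrac1{21}A,\qquad
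2\xi_0A=\tfrac4{91}A. \]
Eliminating $\xi_0$ and $\psi_0$, we obtain
\[ (A/B)^2=42\Big(\frac4{11}-\frac2{91}\Big)=\frac{2052}{143}, \]
which is not the square of a rational number.

On the other hand $\xi(o)=2$ and $\psi(o)=1$, so (\ref{eqn:hyp}) for
$c=9/2$ reads
\[ \tfrac12(\dim V_{\omega_1})\,A+(\dim V_{\omega_3})\,B=0. \]
Thus $A/B$ is rational. This contradiction completes the proof of
Proposition \ref{prop:BD}, and with it the proofs of Theorems
\ref{thm:main}, \ref{thm:heat} and \ref{thm:affine}.

\end{document}
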